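\documentclass{amsart}

\usepackage{amssymb}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{%
 {\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\Fp}{{\mathfrak p}}
\newcommand{\Fm}{{\mathfrak m}}
\newcommand{\To}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

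\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Isogeny descent for all prime degrees]
      {Explicit Isogeny Descent for All Prime Degrees over All Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $\phi$ be an isogeny of prime degree~$\ell$ between elliptic curves over a
  number field. We write the Selmer groups of $\phi$ and of its dual as kernels of
  explicit maps, with no hypothesis on~$\ell$, on the field or on the reduction.
  For $\ell \ge 5$, the maps depend only on the Galois action on the kernel and on
  the quotient of the two discriminants. For $\ell = 2$ and $\ell = 3$ this is
  false, and we determine the local images over arbitrary $2$-adic and $3$-adic
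  fields, including all cases of wild reduction. The result for large~$\ell$
  extends to abelian varieties of dimension~$g$ when $\ell > 2g+1$.
\end{abstract}

\maketitle


\section{Introduction}

Let $E$ be an elliptic curve over a number field~$k$. Upper bounds for the rank~$r$
of~$E(k)$ and for the torsion in the Shafarevich-Tate group $\Sha(k,E)$ are usually
obtained by computing Selmer groups. This is cheapest when there is an isogeny
$\phi : E \to E'$ of prime degree~$\ell$ over~$k$. If $\phi'$ denotes its dual, then
the Selmer groups $\Sel^{(\phi')}(k,E')$ and $\Sel^{(\phi)}(k,E)$ can be viewed as
subgroups of $K^\times/(K^\times)^\ell$ and ${K'}^\times/({K'}^\times)^\ell$, where
$K$ and~$K'$ are the splitting fields of the kernels of $\phi$ and~$\phi'$. They are
cut out by one condition at each place, and making the descent explicit amounts to
determining these conditions, the \emph{local images}.

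Much is known for $k = \Q$. Goto~\cite{Goto} gives formulas for $\ell = 2$. The case
$\ell = 3$ is studied by Satg\'e~\cite{Satge}, DeLong~\cite{DeLong} and Cohen and
Pazuki~\cite{CP}, among others. Fisher~\cite{Fisher} treats curves with a rational
point of order $5$ or~$7$. Building on~\cite{SchSt}, Miller and
Stoll~\cite[Theorem~7.1]{MS} describe the two Selmer groups as kernels of canonical
maps for all $\ell > 3$. In two cases they obtain only an inclusion for one of the
groups. Their method applies when each local image is trivial, or the group of
unit classes, or the whole local group.

Gillibert and Wuthrich~\cite{GW} carry this method over to number fields. They assume
that $\ell$ is odd, that one of the kernels has a rational generator, and that no
fiber has type IV or~$\text{IV}^*$ if $\ell = 3$. They also impose a condition at the
primes above~$\ell$, satisfied when $\ell$ is unramified, which ensures that only
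the same three local images occur. \v{C}esnavi\v{c}ius~\cite{Ces} identifies Selmer
groups with flat cohomology groups when the reduction above~$\ell$ is semistable and
$\ell$ does not divide the Tamagawa numbers. At a prime of good reduction
above~$\ell$, the local image is known to be a step in the filtration by higher unit
groups, by work of Mazur and Roberts~\cite{MR,Roberts} and of Kawachi~\cite{Kawachi};
see also~\cite{HH}. The order of the local image is expressed in terms of Tamagawa
numbers and N\'eron differentials by Schaefer~\cite{Schaefer}. These invariants are
studied in~\cite{DD,GK}; wild potentially supersingular reduction above~$\ell$ is the
case left open in~\cite{DD}.

In this note, we remove all the restrictions from the theorem of Miller and Stoll. Our
main result, Theorem~\ref{thm}, describes both Selmer groups for every prime~$\ell$,
every number field and every type of reduction. For $\ell \ge 5$ it reads as follows.
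Take Weierstrass equations such that $\phi$ preserves the standard differentials, let
$D = \Delta'/\Delta$ be the quotient of their discriminants, and let $S$ be the set of
primes of~$K$ at which $D$ has negative valuation. Then, in the notation of
Section~\ref{gen},
\[ \Sel^{(\phi')}(k,E')
    = \ker\Bigl(K(S,\ell)^{(1)} \To (\CO_K/\Fm)^\times \otimes \F_\ell\Bigr)\,,
   \quad
   \Fm = \prod_{v_\Fp(D) > 0}
           \Fp^{\left\lceil \frac{\ell\, v_\Fp(D)}{12(\ell-1)} \right\rceil} .
\]
The other Selmer group is given by the same formula with $K'$ and~$\ell^{12}/D$.
It is also dual to an eigenspace in a quotient of the ray class group
modulo~$\Fm$. This part follows by a short argument from the known semistable local
images, which we reprove in Section~\ref{Tate}. In Section~\ref{AV} we extend it to
abelian varieties.

Most of the work concerns additive reduction above~$\ell$ when $\ell = 3$ or
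$\ell = 2$. Here the local image can be far from every step of the unit filtration
(Example~\ref{ExWild}), and we know of no earlier description that is valid over all
local fields. Theorems \ref{Thm3} and~\ref{Thm2} give all of its graded pieces,
together with generators. The generators are obtained from roots of explicit
polynomials of degree at most~$3$, except that for $\ell = 2$ and Kodaira
type~$\text{I}_\nu^*$ one of them may have to be read off from Tate's algorithm.
We do not treat isogenies of higher prime power degree.


\section{Generalities} \label{gen}

Let $P$ generate $E[\phi]$, so that $K = k(P)$. The group $G = \Gal(K/k)$ acts on~$P$
through a faithful character with values in~$\F_\ell^\times$. For an
$\F_\ell[G]$-module~$V$, we write $V^{(1)}$ for the eigenspace of this character. A
prime on a symbol always refers to the corresponding object for the dual isogeny.

For a field~$F$, put $H(F) = F^\times/(F^\times)^\ell$. If $S$ is a finite set of
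places of~$K$, then $K(S,\ell) \subset H(K)$ consists of the classes whose valuation
is divisible by~$\ell$ at all primes outside~$S$. The Weil pairing with~$P$ identifies
$E'[\phi']$ with~$\mu_\ell$ over~$K$. Since $\ell \nmid \#G$, this gives
$H^1(k,E'[\phi']) = H(K)^{(1)}$. For $F \supset K$, the connecting homomorphism
$\delta : E(F) \to H(F)$ is given by evaluating a function with divisor
$\ell(P) - \ell(O)$ whose leading coefficient at~$O$ is an $\ell$th power
(see~\cite{SchDesc,SchSt}). We put
\[ L(F) = \delta(E(F)) = \ker\bigl(H(F) \to H^1(F,E')\bigr) \,. \]
Restriction to an extension of degree prime to~$\ell$ is injective on the
$\ell$-torsion of $H^1(-,E')$. Applying this to the completions of~$K/k$, we obtain
\begin{equation} \label{SelEq}
  \Sel^{(\phi')}(k,E')
    = \{u \in H(K)^{(1)} : \text{$u \in L(K_\Fp)$ for all places $\Fp$ of $K$}\}\,.
\end{equation}

Now let $F \supset K$ be a finite extension of~$\Q_p$. We often omit $F$ from the
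notation. By local duality \cite[I.2.3 and I.3.4]{Milne}, the image of~$E'(F)$ in
$H^1(F,E[\phi]) = \Hom(H,E[\phi])$ consists of the characters that vanish on~$L$. If
$\mu_\ell \subset F$, then $K' \subset F$, and this says that
\begin{equation} \label{Dual}
  L' = L^\perp
\end{equation}
with respect to the Hilbert symbol on~$H$.

Let $v$ be the normalized valuation of~$F$, let $\CO$ be its valuation ring and $\pi$ a
uniformizer, and set
\[ e = v(\ell)\,, \qquad e^* = \frac{\ell e}{\ell-1}\,, \qquad
   V_n = \pi^n\CO/\pi^{n+1}\CO \,. \]
For a real number~$\theta$, we define $U^\theta \subset H$ to be the image of
\[ F^\times \text{ if $\theta < 0$,} \qquad
   \CO^\times \text{ if $\theta = 0$,} \qquad
   1 + \pi^{\lceil\theta\rceil}\CO \text{ if $\theta > 0$.} \]

We recall the structure of this filtration when $\mu_\ell \subset F$;
see \cite[XIV, XV]{Serre} and~\cite{Dalawat}. The group $U^{e^*}$ has order~$\ell$ and
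consists of the classes whose $\ell$th roots generate unramified extensions, and
$U^\theta = 0$ for $\theta > e^*$. If $e = 0$, then $(U^0)^\perp = U^0$. If $e > 0$,
then $U^0 = U^1$ and
\begin{equation} \label{Orth}
  (U^n)^\perp = U^{e^*+1-n} \qquad \text{for $1 \le n \le e^*$.}
\end{equation}
In this case we put $\gr^0 H = H/U^1$ and $\gr^n H = U^n/U^{n+1}$ for $n \ge 1$. The
induced filtration of~$L$ gives subgroups $\gr^n L \subset \gr^n H$. For
$0 < n < e^*$, the group $\gr^n H$ is trivial if $\ell \mid n$, and otherwise
$\eps \mapsto 1+\eps$ identifies $V_n$ with~$\gr^n H$.


\section{The basic idea} \label{Idea}

\begin{Definition} \label{DefD}
  Choose Weierstrass equations for $E$ and~$E'$, with discriminants $\Delta$,
  $\Delta'$ and standard differentials $\omega$, $\omega'$, and write
  $\phi^*\omega' = \gamma\omega$. We set
  \[ D = \gamma^{12}\,\frac{\Delta'}{\Delta} \in k^\times \qquad\text{and}\qquad
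     \theta(F) = \frac{\ell\,v(D)}{12(\ell-1)} \,, \]
  and we write $\theta_\Fp = \theta(K_\Fp)$ for a prime $\Fp$ of~$K$.
\end{Definition}

Since $\Delta\,\omega^{\otimes 12}$ does not depend on the equation, neither does~$D$.
From $\gamma\gamma' = \ell$ we get $DD' = \ell^{12}$ and $\theta(F) + \theta'(F) = e^*$.

\begin{Definition} \label{DefExc}
  Let $\Fp$ be a place of~$K$ and $F_\Fp = K_\Fp(\mu_\ell)$. We call $\Fp$
  \emph{exceptional} in the following cases.
  \begin{itemize}
    \item[(E1)] $\ell = 2$ and $\Fp$ is real.
    \item[(E2)] $\ell = 2$ and $E$ has nonsplit multiplicative reduction at~$\Fp$.
    \item[(E3)] $\ell \le 3$, $\Fp \nmid \ell$ and $E$ has additive reduction at~$\Fp$.
    \item[(E4)] $\ell = 3$, $\Fp \mid 3$ and a point of order~$2$ on~$E$ generates a
                ramified cubic extension of~$F_\Fp$.
    \item[(E5)] $\ell = 2$, $\Fp \mid 2$ and $E$ has additive reduction at~$\Fp$.
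  \end{itemize}
\end{Definition}

We will show that $L(K_\Fp) = U^{\theta_\Fp}$ at every other prime. The advantage
of~$D$ over invariants of minimal models is that it is unchanged by field extensions.
This allows the following reduction.

\begin{Lemma} \label{Descend}
  Let $M/F$ be an extension of degree prime to~$\ell$. If $L(M) = U^{\theta(M)}(M)$,
  then $L(F) = U^{\theta(F)}(F)$.
\end{Lemma}

\begin{proof}
  As in the proof of~\eqref{SelEq}, $L(F)$ is the preimage of~$L(M)$ in~$H(F)$. The
  number $\theta(M)$ is $\theta(F)$ times the ramification index. Hence the inclusion
  maps $U^{\theta(F)}(F)$ into~$U^{\theta(M)}(M)$. The norm maps the second group into
  the first, because conjugate elements have the same valuation. The composite is the
  $[M:F]$th power map, which is bijective on each subgroup of~$H(F)$. So
  $U^{\theta(F)}(F)$ is the preimage of~$U^{\theta(M)}(M)$.
\end{proof}

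In cases (E4) and~(E5) we proceed differently. We write the two curves in a form that
is symmetric under duality and construct elements of $L$ and~$L'$ by Hensel's lemma.
The next statement then shows that nothing is missing.

\begin{Lemma} \label{Count}
  If $\mu_\ell \subset F$ and $e > 0$, then for $0 \le n \le e^*$ we have
  \[ \#\gr^n L \cdot \#\gr^{e^*-n} L' = \#\gr^n H \,. \]
\end{Lemma}

\begin{proof}
  Put $H_0 = H$ and $H_i = U^i$ for $i \ge 1$, and let $n' = e^* - n$.
  By~\eqref{Orth}, the Hilbert symbol induces a perfect pairing between $\gr^n H$
  and~$\gr^{n'} H$. By~\eqref{Dual}, the annihilator of $(L \cap H_n) H_{n+1}$ is
  $L' H_{n'+1} \cap H_{n'} = (L' \cap H_{n'}) H_{n'+1}$. So $\gr^n L$ and
  $\gr^{n'} L'$ are exact annihilators.
\end{proof}


\section{Tate curves and good reduction} \label{Tate}

In the first two lemmas we assume that $\mu_\ell \subset F$, and we write
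$\theta = \theta(F)$. Apart from their formulation in terms of~$D$, both are known;
compare \cite[Section~4]{MS} for the first and \cite{MR,Roberts,Kawachi} for the second.

\begin{Lemma} \label{LemTate}
  If $E$ has split multiplicative reduction over~$F$, then $L = U^\theta$.
\end{Lemma}

\begin{proof}
  We use the Tate parametrization \cite[V.3]{SilvermanII}, in which the N\'eron
  differential is~$dz/z$. One of the two isogenies is the map
  $F^\times/q^\Z \to F^\times/q^{\ell\Z}$ induced by $z \mapsto z^\ell$. The other is
  induced by the identity, so it is surjective on $F$-points. If $\phi$ is the first
  one, then $L = 0$ and $v(D) = 12e + (\ell-1)v(q)$, so $\theta > e^*$. Otherwise
  $L' = 0$ and $\theta' > e^*$, which gives $L = H$ and $\theta < 0$.
\end{proof}

\begin{Lemma} \label{LemGood}
  If $E$ has good reduction over~$F$, then $L = U^\theta$.
\end{Lemma}

\begin{proof}
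  We use minimal equations, so that $\theta = \ell v(\gamma)/(\ell-1)$. The isogenies
  extend to the abelian schemes over~$\CO$. Their kernels $\CN$ and~$\CN'$ are finite
  flat group schemes of order~$\ell$, Cartier dual to each other. For $Q \in E(F)$,
  the fiber of~$\phi'$ above~$Q$ is an $\CN'$-torsor $\Spec R$, and
  $R \otimes F = F[Z]/(Z^\ell - u)$ with $u$ representing~$\delta(Q)$. If $e = 0$, then
  $R$ is \'etale. So $L$, and likewise~$L'$, lies in~$U^0$, and \eqref{Dual} gives
  $L = U^0$.

  Let $e > 0$. By~\cite{OT}, $\CN = \Spec \CO[X]/(X^\ell - tX)$, and similarly
  for~$\CN'$, with $v(t) + v(t') = e$. The cotangent module of~$\CN$ along the zero
  section is $\CO/t\CO \cong \CO/\gamma\CO$, so $v(t) = v(\gamma)$. Since the points of
  $\CN$ and~$\CN'$ are $F$-rational, $t$ and~$t'$ are $(\ell-1)$st powers. Therefore
  $\theta$ and~$\theta'$ are nonnegative multiples of~$\ell$ with sum~$e^*$.
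  By~\eqref{Orth} and the description of~$\gr^n H$, this implies
  $(U^{\theta'})^\perp = U^\theta$.

  A torsor under~$\CN'$ becomes trivial after a faithfully flat base change. So the
  discriminant of~$R$ has the same valuation as that of $X^\ell - t'X$,
  namely~$\ell v(t')$. If $\delta(Q)$ is nontrivial, then $R$ is an order
  in~$F(\sqrt[\ell]{u})$, and by the conductor-discriminant formula this field has
  conductor exponent at most $\ell v(t')/(\ell-1) = \theta'$. Hence
  $L \subset (U^{\theta'})^\perp = U^\theta$. By symmetry $L' \subset U^{\theta'}$, and
  \eqref{Dual} gives the opposite inclusion.
\end{proof}

\begin{Corollary} \label{Regular}
  If the prime $\Fp$ of~$K$ is not exceptional, then $L(K_\Fp) = U^{\theta_\Fp}$.
\end{Corollary}

\begin{proof}
  By Lemmas \ref{Descend}, \ref{LemTate} and~\ref{LemGood}, we need an extension of
  $F = F_\Fp$ of degree prime to~$\ell$ over which the reduction is good or split
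  multiplicative. For $\ell = 2$ we take $F$ itself. For odd~$\ell$, semistable
  reduction is enough, since we can make a further quadratic extension. Recall that $E$
  is semistable over~$F(E[N])$ if $N \ge 3$ is prime to~$p$ \cite[IX, 4.7]{SGA7}. So
  for $\ell \ge 5$ we can use~$F(E[12])$. For $\ell = 3$ and $\Fp \nmid 3$, the curve
  is already semistable. For $\ell = 3$ and $\Fp \mid 3$, the failure of~(E4) means
  that the inertia subgroup of $\Gal(F(E[4])/F)$ is a $2$-group. Then $F(E[4])$ is
  unramified over the fixed field of a Sylow $3$-subgroup, and $E$ is semistable over
  this fixed field.
\end{proof}


\section{Isogenies of degree $2$ and $3$} \label{Small}

In this section and the next two, $\Fp$ is exceptional and $F = F_\Fp$. We use the
standard equations with $P = (0,0)$. For $\ell = 2$ they are
\begin{equation} \label{Eq2}
  E : y^2 = x(x^2+ax+b)\,, \qquad \delta(x,y) = x\,, \qquad \delta(P) = b \,,
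\end{equation}
and the dual isogeny has the same form with $(a',b') = (-2a,\,a^2-4b)$. For $\ell = 3$
they are
\begin{equation} \label{Eq3}
  E : y^2 + 3axy + by = x^3\,, \qquad \delta(x,y) = y\,, \qquad \delta(P) = b^{-1} \,.
\end{equation}
By the formulas in~\cite{CP}, $E'$ is the quadratic twist by~$-3$ of the curve with
parameters $(a',b') = (a,\,a^3-b)$, and the kernel of~$\phi'$ is again given by $x = 0$.
Since $-3$ is a square in~$F$, we can ignore the twist.

\begin{Lemma} \label{Easy}
  The local images in cases \textup{(E1)}--\textup{(E3)} are as follows.
  \begin{enumerate}
    \item In case \textup{(E1)}, $L = H$ if $x^2+ax+b$ has a negative real root, and
          $L = 0$ otherwise.
    \item In case \textup{(E2)}, $L = U^{\theta(F)}$ if $v(D)$ is odd. If $v(D)$ is
          even, then $L = U^0$ for $v(D) < 0$ and $L = U^{e^*}$ for $v(D) > 0$.
    \item In case \textup{(E3)} with $\ell = 3$, the group $L$ is generated by~$b$. With
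          $\ell = 2$, it is generated by~$b$, the roots of $x^2+ax+b$ in~$F$, and those
          $s \in F$ with $s^2 = b$ for which $a+2s$ is a square.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Part~(1) is immediate from~\eqref{Eq2}.

  In~(2), the reduction becomes split over the unramified quadratic extension. By
  duality, we may assume that $\nu = -v(D)$ is positive. The proof of
  Lemma~\ref{LemTate} shows that $L' \subset U^{e^*}$ and that, for minimal equations,
  $v(\gamma) = 0$, $v(\Delta) = 2\nu$ and $v(\Delta') = \nu$. By
  \cite[Lemma~3.8]{Schaefer}, we then have $\#L' = 2c(E')/c(E) = \gcd(2,\nu)$, where
  $c$ denotes the Tamagawa number. The claim follows from~\eqref{Dual}.

  In~(3), the points with nonsingular reduction form a pro-$p$ group of index at
  most~$4$. So $L$ is the image of~$E(F)[\ell^\infty]$, which has order at most~$4$.
  This group is $\langle P \rangle$, or $E[2]$, or it is generated by a point~$Q$ of
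  order~$4$ with $2Q = P$. Such points are given by $(s,\pm s\sqrt{a+2s})$ with
  $s^2 = b$.
\end{proof}


\section{The local image at $3$} \label{At3}

We now assume (E4), so that $e^* = 3e/2$. The points of order~$2$ on~\eqref{Eq3} are
$(-z^2,z^3)$, where $z$ is a root of $f(Z) = 2Z^3 - 3aZ^2 + b$. Choose $\tau \in F$ as
close as possible to a root, and put
\[ \sigma = a - \tau\,, \qquad \lambda = f(\tau)\,, \qquad m = v(\lambda) \,. \]
The three roots are conjugate, so $v(z-\tau) = m/3$ for each of them. This is not an
integer, since $F(z)/F$ is totally ramified and otherwise $\tau$ could be improved. From
\[ f(\tau+Z) = 2Z^3 + 3(\tau-\sigma)Z^2 - 6\tau\sigma Z + \lambda \]
we get $v(3(\tau-\sigma)) > m/3$ and $v(3\tau\sigma) > 2m/3$. Using the first inequality
if $v(\tau) \neq v(\sigma)$ and the second one otherwise, we find that
\begin{equation} \label{Red3}
  3 \nmid m\,, \qquad 3v(3\tau\sigma) > 2m\,, \qquad
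  3v(3\tau) > m\,, \qquad 3v(3\sigma) > m \,.
\end{equation}
We will use no other property of~$\tau$. The identities
\[ b = \tau^3 + 3\tau^2\sigma + \lambda \qquad\text{and}\qquad
   b' = \sigma^3 + 3\sigma^2\tau - \lambda \]
show that for the dual isogeny we can take
$(\tau',\sigma',\lambda') = (\sigma,\tau,-\lambda)$. We set
\[ n_1 = \frac{m - 3v(\tau)}{2} \qquad\text{and}\qquad
   n_2 = \frac{3v(3\sigma) - m}{2} \,, \]
allowing infinite values. Then $n_1' = e^* - n_2$ and $n_2' = e^* - n_1$.
By~\eqref{Red3}, we have $n_1 < n_2$, $n_1 < e^*$ and $n_2 > 0$. If $n_1$ or~$n_2$ is an
integer, then $n_1 \equiv -m$ or $n_2 \equiv m \bmod 3$, respectively.

For $T \in F$, we put $N = \lambda + 3(\sigma+3\tau)T^2$ and
\[ \Phi_T(\eps) = (\tau+T)^3\eps^2 + (2T^3 + 6\tau^2T + N)\eps + N \,. \]

\begin{Lemma} \label{Roots3} \strut
  \begin{enumerate}
    \item If $\eps \in F \setminus \{-1\}$ is a root of~$\Phi_T$, then $1+\eps \in L$.
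    \item Let $n$ be an integer with $0 < n \le e^*$ and $n > n_1$, and assume that
          $n \equiv m \bmod 3$ or $n > n_2$. Then $d = \min\{m,\,3v(3\sigma)-2n\}$ is
          congruent to~$n$ modulo~$3$. If $v(T) = (d-n)/3$, then $\Phi_T$ has a unique
          root $\eps_T \in \pi^n\CO$, and
          \[ \eps_T \equiv \lambda T^{-3} + 3\sigma T^{-1} \bmod \pi^{n+1} \,. \]
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Put $u = 1+\eps$, $X = \tau+T$ and $Y = \tau-T$. Then $N = X^3+Y^3+b-3aXY$, and
  \[ \Phi_T(\eps) = u\,(uX^3 + u^{-1}Y^3 + b - 3aXY) \,. \]
  If this vanishes, then $(-XY,uX^3)$ is a point on~$E$. Its image under~$\delta$ is~$u$
  if $X \neq 0$. If $X = 0$, then $u = -Y^3/b$ represents~$\delta(P)$. This proves~(1).

  In~(2), we have $d = m$ for $n \le n_2$ and $d = 3v(3\sigma)-2n$ for $n \ge n_2$, which
  gives the congruence. The definition of~$d$ shows that $v(\lambda) \ge d$ and
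  $v(3\sigma T^2) \ge d$. From $n > n_1$ we get $3v(\tau) > d-2n$. Together with
  $n \le 3e/2$, this gives
  \[ v(9\tau T^2) > d\,, \qquad v(6\tau^2T) > d-n\,, \qquad 3v(\tau+T) > d-2n \,. \]
  So $\pi^{-d}\Phi_T(\pi^nZ)$ is integral and has the same reduction as the linear
  polynomial $\pi^{-d}(2T^3\pi^nZ + \lambda + 3\sigma T^2)$, whose leading coefficient is
  a unit. Now apply Hensel's lemma.
\end{proof}

\begin{Theorem} \label{Thm3}
  Assume \textup{(E4)}, and let $n$ be such that $\gr^n H \neq 0$.
  \begin{enumerate}
    \item If $n < n_1$, then $\gr^n L = 0$.
    \item If $n = n_1$, then $\gr^n L = 0$ unless $-\lambda\tau$ is a square in~$F$. In
          that case it has order~$3$ and is generated by $1+\eps$, where $\eps$ is a
          root of~$\Phi_0$.
    \item If $n_1 < n < n_2$, then $\gr^n L = 0$ unless $n = 0$ or $n \equiv m \bmod 3$.
          In these cases $\gr^n L = \gr^n H$, and it is generated by~$b$ or by the
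          elements $1+\eps_T$ of Lemma~\ref{Roots3}, respectively.
    \item If $n = n_2$, then $\gr^n L$ is generated by the elements $1+\eps_T$. Its index
          in~$\gr^n H$ is $3$ if $\lambda\sigma$ is a square in~$F$, and $1$ otherwise.
    \item If $n > n_2$, then $U^n \subset L$.
  \end{enumerate}
  All the elements named here lie in~$L$, so together they generate~$L$.
\end{Theorem}

\begin{proof}
  We first show that $\gr^n L$ is at least as large as stated. In~(2) we have $n_1 > 0$,
  so the discriminant of $\Phi_0 = \tau^3\eps^2 + \lambda\eps + \lambda$ is
  $-\lambda\tau$ times a square, and the roots have valuation~$n_1$. If $n_1 < 0$, then
  $v(\tau^3) > m$, and $v(3\tau^2\sigma) > m$ by~\eqref{Red3}. So $v(b) = m$, and $b$
  generates~$\gr^0 H$.

  In the situation of Lemma~\ref{Roots3}\,(2), $\gr^n L$ contains the image of the
  additive map
  \[ V_{(n-d)/3} \To V_n\,, \qquad z \longmapsto \lambda z^3 + 3\sigma z \,. \]
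  For $n \neq n_2$ only one of the two terms contributes, so the map is bijective. For
  $n = n_2$ its kernel has order~$3$ if $-3\sigma/\lambda$ is a square and is trivial
  otherwise. Since $-3$ is a square, this gives the lower bounds in (3), (4) and~(5).

  The same bounds hold for~$L'$. Passing from $(L,n)$ to $(L',e^*-n)$ interchanges (1)
  with~(5), and it interchanges (2) with~(4), because $\lambda'\sigma' = -\lambda\tau$.
  It preserves~(3), and there exactly one of $n$ and $e^*-n$ is zero or congruent
  to~$m$. So in each case the product of the two lower bounds is~$\#\gr^n H$. By
  Lemma~\ref{Count}, both are equalities.
\end{proof}


\section{The local image at $2$} \label{At2}

We now assume (E5), so that $e^* = 2e$. To a triple $(\tau,\sigma,\rho) \in F^3$ we
associate
\[ \xi = \tau^2 + \rho\,, \qquad
   \eta = a + 2\xi - \sigma^2 - 2\sigma\tau\,, \qquad
   \lambda = \xi^2 + (a-\sigma^2)\xi + b \,. \]
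Equivalently,
\begin{equation} \label{ab}
  a - \sigma^2 = \eta + 2\sigma\tau - 2\xi \qquad\text{and}\qquad
  b = \xi^2 - (\eta + 2\sigma\tau)\xi + \lambda \,.
\end{equation}
In the coordinates $X = x-\xi$ and $W = y - \sigma x - \tau X$, equation~\eqref{Eq2}
becomes
\begin{equation} \label{Form}
  (W + \tau X)^2 = (X+\xi)\,\Psi\,, \qquad\text{where}\quad
  \Psi = X^2 + \eta X - 2\sigma W + \lambda \,.
\end{equation}
Since $\Psi(P) = b$, the map $\delta$ is given by~$\Psi$ at every affine point where
$\Psi \neq 0$.

For the dual isogeny we use the \emph{dual triple}
$(\tau',\sigma',\rho') = (\sigma,-2\tau,\eta)$. Every triple for~$(a',b')$ arises in this
way from a unique triple for~$(a,b)$. We have $\xi' = a + 2\xi - 2\sigma\tau$, and
substituting this we find that
\begin{equation} \label{DualTriple}
  \eta' = 4\rho \qquad\text{and}\qquad \lambda' = 4(\rho\eta - \lambda) \,.
\end{equation}

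\begin{Definition} \label{DefRed}
  For real $n \in [0,2e]$, we put
  \begin{gather*}
    h_1(n) = 4v(\tau) + 3n\,, \qquad h_2(n) = 2v(\rho) + n\,, \qquad
    h_3(n) = v(\lambda)\,, \\
    h_4(n) = 2v(\eta) - n\,, \qquad h_5(n) = 4v(2\sigma) - 3n\,,
  \end{gather*}
  and we set $h(n) = \min_i h_i(n)$ and $I(n) = \{i : h_i(n) = h(n)\}$. We call $i$ an
  \emph{edge} if $I(n) = \{i\}$ for some $n \in (0,2e)$. The triple is \emph{reduced} if
  $v(\rho)$ is odd when $2$ is an edge, $v(\lambda)$ is odd when $3$ is an edge, and
  $v(\eta)$ is odd when $4$ is an edge.
\end{Definition}

By~\eqref{ab} we have $h(0) \le v(b)$, so $h(n) \le v(b) + 3n$ is finite.
By~\eqref{DualTriple}, $h'_{6-i}(2e-n) = h_i(n) + 2e$ for $i \neq 3$. Since
$v(\rho\eta) = (h_2+h_4)/2$, the formula for~$\lambda'$ then shows that
\begin{equation} \label{hDual}
  h'(2e-n) = h(n) + 2e \,.
\end{equation}
It also shows that, unless $I(n)$ contains both $2$ and~$4$,
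\begin{equation} \label{IDual}
  I'(2e-n) = \{6-i : i \in I(n)\} \qquad\text{and}\qquad
  v(\lambda' + 4\lambda) > h'(2e-n) \,.
\end{equation}
In particular, the dual of a reduced triple is reduced.

\begin{Lemma} \label{Reduce}
  A reduced triple exists. It is reached from $(0,0,0)$ by finitely many of the
  substitutions given in the proof.
\end{Lemma}

\begin{proof}
  Suppose that $2$ is an edge and $v(\rho)$ is even. Choose $s$ with
  $v(\rho - s^2) > v(\rho)$, and pass to $(\tau+s,\,\sigma,\,\rho-s^2-2\tau s)$. This
  leaves $\xi$ and~$\lambda$ unchanged and replaces $\eta$ by $\eta - 2\sigma s$. The
  new summands $s$, $2\tau s$ and $2\sigma s$, when inserted in the formulas for $h_1$,
  $h_2$ and~$h_4$, give
  \[ h_2 + 2n\,, \qquad \tfrac12(h_1+h_2) + 2e - n\,, \qquad \tfrac12(h_2+h_5) \,. \]
  Hence $h$ does not decrease anywhere on~$[0,2e]$, and it increases at each
  $n \in (0,2e)$ with $I(n) = \{2\}$. If $4$ is an edge and $v(\eta)$ is even, we apply
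  this substitution to the dual triple. By~\eqref{hDual} the effect on~$h$ is of the
  same kind.

  Suppose that $3$ is an edge and $v(\lambda)$ is even. Choose $s$ with
  $v(\lambda + s^2) > v(\lambda)$, and pass to $(\tau,\,\sigma,\,\rho+s)$. This replaces
  $\eta$ by $\eta + 2s$ and $\lambda$ by $\lambda + s^2 + \eta s + 2\sigma\tau s$. The
  summands $s$ in~$h_2$, $2s$ in~$h_4$, and $\eta s$ and $2\sigma\tau s$ in~$h_3$ give
  \[ h_3 + n\,, \qquad h_3 + 2e - n\,, \qquad \tfrac12(h_3+h_4+n)\,, \qquad
     \tfrac14(h_1+2h_3+h_5) \,. \]
  Again $h$ decreases nowhere and increases somewhere.

  The function $h$ is a minimum of linear functions with prescribed slopes and integral
  constant terms, and $h(n) \le v(b)+3n$. Only finitely many such functions on~$[0,2e]$
  lie above the initial one, so the process stops.
\end{proof}

From now on we fix a reduced triple. For $T \in F$, we define the polynomial
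\[ \Phi_T(\eps) = \eps R^2 - (\eta - 2\sigma T)(1+\eps)R - \lambda(1+\eps)^2\,,
   \quad\text{where}\quad R = T^2 + 2\tau T - \rho - \xi\eps \,. \]
\emph{If $\eps \in F \setminus \{-1\}$ is a root of~$\Phi_T$, then $1+\eps \in L$.}
Indeed, put $X = R/(1+\eps)$ and $W = TX$. Then $X + \xi = (\tau+T)^2/(1+\eps)$ and
$\Psi = (1+\eps)X^2$, so \eqref{Form} holds. One of $X$ and $X+\xi$ is nonzero unless
$\xi = 0$ and $X = 0$, and in that case we would have $b = \lambda = \Psi = 0$. So
$\delta$ maps this point to~$1+\eps$.

\begin{Lemma} \label{Roots2}
  Let $0 < n < 2e$ be odd. Then either $h(n) \equiv n \bmod 4$ and
  $I(n) \subset \{3,4,5\}$, or $h(n) \equiv -n \bmod 4$ and $I(n) \subset \{1,2,3\}$.
  Passing to the dual triple and to $2e-n$ interchanges the two cases.
  \begin{enumerate}
    \item In the first case, and also when $n = 2e$ and $I(n) = \{5\}$, put
          $j = (h(n)-n)/4$. There is an additive map
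          \[ g_n : V_{-j} \To V_n\,, \qquad
             z \longmapsto \lambda z^4 + \eta z^2 + 2\sigma z \,. \]
          If $v(T) = j$, then $\Phi_T$ has a unique root $\eps_T \in \pi^n\CO$, and its
          class in~$V_n$ is~$g_n(1/T)$.
    \item In the second case, let $Z_n$ be the set of nonzero $\eps \in V_n$ with
          \[ v(\tau^4\eps^3 + \rho^2\eps + \lambda) > h(n) \,. \]
          Then $\#\ker g'_{2e-n} = 1 + \#Z_n$. If $I(n) \neq \{1,2\}$, then every element
          of~$Z_n$ lifts to a root of~$\Phi_0$ in~$F$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  The smallest and the largest element of~$I(n)$ are edges. Let $i$ be an edge. Since the
  triple is reduced, $h_i(n)$ is congruent modulo~$4$ to~$-n$ if $i \le 2$ and to~$n$ if
  $i \ge 4$, and it is odd if $i = 3$. This gives the alternative, and the statement on
  duality follows from~\eqref{hDual}.

  (1) For $v(z) = -j$, the three terms of~$g_n(z)$ have valuations
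  \[ n + (h_3-h)(n)\,, \qquad n + \tfrac12(h_4-h)(n)\,, \qquad n + \tfrac14(h_5-h)(n)\,, \]
  so $g_n$ is defined and additive. From $1,2 \notin I(n)$ we get $v(\tau^2) + n > 2j$
  and $v(\rho) > 2j$. Hence $v(\xi) + n > 2j$, and $v(2\tau) > j$ because $n \le 2e$. So
  after the substitution $\eps = \pi^nZ$, the polynomial $R/T^2$ is congruent to~$1$
  modulo~$\pi$. It follows that
  \[ \pi^{-n}T^{-4}\,\Phi_T(\pi^nZ) \equiv
       Z - \pi^{-n}(\lambda T^{-4} + \eta T^{-2} - 2\sigma T^{-1}) \bmod \pi \,, \]
  and Hensel's lemma applies.

  (2) We use powers of~$\pi$ to identify each~$V_i$ with the residue field. Let
  $\bar\tau$ be the leading coefficient of~$\tau$ if $1 \in I(n)$ and zero otherwise, and
  define $\bar\rho$ and~$\bar\lambda$ in the same way, using the indices $2$ and~$3$. Then
  $Z_n$ is the set of nonzero roots of $\bar\tau^4Z^3 + \bar\rho^2Z + \bar\lambda$. By
  \eqref{DualTriple} and~\eqref{IDual}, the nonzero elements of $\ker g'_{2e-n}$ are the
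  nonzero roots of $\bar\lambda z^3 + \bar\rho z + \bar\tau$. If
  $\bar\lambda\bar\tau \neq 0$, then the bijective substitution
  $Z = \bar\lambda z^2/\bar\tau^2$ turns the first polynomial into
  $\bar\lambda/\bar\tau^2$ times the square of the second. Otherwise both have exactly
  $\#I(n) - 1$ nonzero roots. This proves the first claim.

  For the second, we may assume that $3 \in I(n)$, since otherwise $Z_n$ is empty. Take
  $T = 0$ and $\eps = \pi^nZ$. The coefficients of $-R = \rho(1+\eps) + \tau^2\eps$ have
  valuation at least $(h(n)-n)/2$, whereas $v(\eta) > (h(n)+n)/2$. So
  $\pi^{-h(n)}\Phi_0(\pi^nZ)$ reduces to $\bar\tau^4Z^3 + \bar\rho^2Z + \bar\lambda$. At a
  root~$Z$, the derivative of this polynomial is $\bar\lambda/Z \neq 0$, so the root lifts.
\end{proof}

\begin{Theorem} \label{Thm2}
  Assume \textup{(E5)}, fix a reduced triple, and let $n$ be such that $\gr^n H \neq 0$.
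  \begin{enumerate}
    \item If $n$ is odd, $h(n) \equiv n \bmod 4$ and $I(n) \neq \{4,5\}$, then
          $\gr^n L = \im g_n$. It is generated by the elements $1+\eps_T$ of
          Lemma~\ref{Roots2}.
    \item If $n$ is odd, $h(n) \equiv -n \bmod 4$ and $I(n) \neq \{1,2\}$, then
          $\gr^n L = Z_n \cup \{0\}$. It is generated by the elements $1+\eps$, where
          $\eps \in F$ is a root of~$\Phi_0$ of valuation~$n$.
    \item If $n$ is odd and $I(n) = \{1,2\}$, or if $n = 0$ and $\max I(0) = 2$, then $E$
          has Kodaira type~$\mathrm{I}_\nu^*$ with $\nu \ge 1$, and $\gr^n L$ has order
          $c(E)/2$. If $c(E) = 4$, it is generated by the $x$-coordinate of any point with
          $v(x-\xi) > v(\rho)$; Tate's algorithm provides such a point.
    \item Let $n = 0$ and $i = \max I(0) \neq 2$. Then $i \neq 5$. If $i = 1$, then
          $\gr^0 L = 0$. If $i = 3$, then $b$ generates $\gr^0 L = \gr^0 H$. If $i = 4$,
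          then $\gr^0 L = 0$ unless $x^2 + (a-\sigma^2)x + b$ splits over~$F$, and in that
          case one of its roots generates $\gr^0 L = \gr^0 H$.
    \item If $n$ is odd and $I(n) = \{4,5\}$, or if $n = 2e$, then $U^{n+1} \subset L$, and
          $\gr^{2e-n} L'$ is given by \textup{(3)} or~\textup{(4)} for the dual triple. If
          it is trivial, then $U^n \subset L$. Otherwise $\gr^n L = \im g_n$ for odd~$n$,
          and $\gr^n L = 0$ for $n = 2e$.
  \end{enumerate}
  The generators named in \textup{(1)}--\textup{(4)} lie in~$L$. Together with the groups
  $L \cap U^n$ determined in~\textup{(5)}, they generate~$L$.
\end{Theorem}

\begin{proof}
  Parts (1) and~(2) are dual to each other. By Lemma~\ref{Roots2}, the sets given there
  are contained in the graded pieces, and for dual levels the product of their
  cardinalities is~$\#V_n$. So both parts follow from Lemma~\ref{Count}.

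  (3) Since $2$ is an edge, $m = v(\rho)$ is odd. If $n = 0$, this forces $I(0) = \{2\}$
  and $v(\xi) = m$. If $n$ is odd, then $\xi = \tau^2(1+\rho/\tau^2)$ with
  $v(\rho/\tau^2) = n$. In both cases $\xi$ represents a nonzero element of~$\gr^n H$, and
  \begin{equation} \label{Bounds}
  \begin{gathered}
    v(\xi) = m-n\,, \qquad v(2\tau) > m/2\,, \qquad v(2\sigma) > m/2 + n\,, \\
    v(\eta) > m+n\,, \qquad v(\lambda) > 2m+n \,.
  \end{gathered}
  \end{equation}
  Equation~\eqref{Form} is a Weierstrass equation in $X$ and~$W$, with coefficients
  \[ a_1 = 2(\tau+\sigma)\,, \quad a_2 = \rho+\eta\,, \quad a_3 = 2\sigma\xi\,, \quad
     a_4 = \lambda + \xi\eta\,, \quad a_6 = \xi\lambda \,. \]
  By~\eqref{Bounds}, $v(a_2) = m$ and $v(a_i) > im/2$ for $i \neq 2$. After scaling by
  $\pi^{(m-1)/2}$, we are in Step~7 of Tate's algorithm \cite[IV.9.4]{SilvermanII}. So the
  type is~$\mathrm{I}_\nu^*$ with $\nu \ge 1$, and the points with $v(X) > m$ are those
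  that meet one of the two components of multiplicity one at the far end of the fiber. If
  the last quadratic polynomial in the algorithm has rational roots, they lift to such
  points, and $c(E) = 4$. Otherwise there is no such point, and $c(E) = 2$.

  If $v(X) > m$, then $x = \xi(1+X/\xi)$ has the same class in~$\gr^n H$ as~$\xi$. Now
  consider an affine point with $v(X) \le m$, and put $T = W/X$. The equation
  \[ T^2 + (a_1 + a_3/X)\,T = X + a_2 + a_4/X + a_6/X^2 \]
  shows that $v(T) \ge v(X)/2$. By~\eqref{Bounds},
  \[ \Psi/X^2 = 1 + (\eta - 2\sigma T)/X + \lambda/X^2 \equiv 1 \bmod \pi^{n+1} \,, \]
  so the point is mapped into~$U^{n+1}$. This proves~(3).

  (4) Note that $i$ is an edge. With $Y = y - \sigma x$ and
  $q(x) = x^2 + (a-\sigma^2)x + b$, the curve is given by
  \begin{equation} \label{FormY}
    Y^2 + 2\sigma xY = x\,q(x) \,.
  \end{equation}
  By~\eqref{ab}, $v(a-\sigma^2) \ge h(0)/2$ and $v(b) \ge h(0)$. If $i = 5$, then scaling
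  by~$2\sigma$ gives an integral equation with $a_1 = 1$. Its invariant~$c_4$ is a unit,
  which contradicts~(E5). If $i = 1$, then $I'(2e) = \{5\}$, so $g'_{2e}$ is bijective.
  Hence $\gr^{2e} L' = \gr^{2e} H$ by Lemma~\ref{Roots2}, and $\gr^0 L = 0$ by
  Lemma~\ref{Count}. If $i = 3$, then $h(0)$ is odd. This forces $I(0) = \{3\}$, so
  $v(b) = v(\lambda)$ is odd by~\eqref{ab}.

  Let $i = 4$, so that $m = v(\eta)$ is odd. We have $v(2\sigma) > m/2$, and \eqref{ab}
  gives $v(a-\sigma^2) = m$ and $v(b) \ge 2m$. Thus $\pi^{-2m}q(\pi^mZ)$ is integral and
  has separable reduction. If $q$ splits, it has a root of valuation~$m$, which is the
  $x$-coordinate of a point with $Y = 0$. Otherwise the reduction is irreducible, so
  $v(q(x)) = 2\min\{v(x),m\}$ for all $x \in F$. In particular $v(b)$ is even. If $v(x)$
  is odd, then the right hand side of~\eqref{FormY} has odd valuation at most $2v(x)+m$,
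  which is less than $2v(2\sigma x)$. But a value of the left hand side with valuation
  less than $2v(2\sigma x)$ has valuation~$2v(Y)$. So there is no such point, and
  $\gr^0 L = 0$.

  (5) For $n < n'' \le 2e$ we have $I(n'') = \{5\}$, so $\gr^{n''} L = \gr^{n''} H$ by
  Lemma~\ref{Roots2}\,(1). Hence $U^{n+1} \subset L$. If $n$ is odd, then $\gr^n L$
  contains $\im g_n$, which has index~$2$ in~$V_n$. The remaining claims follow from
  \eqref{IDual} and Lemma~\ref{Count}.
\end{proof}


\section{The main result}

We can now combine the local results.

\begin{Theorem} \label{thm}
  Let $\phi : E \to E'$ be an isogeny of prime degree~$\ell$ of elliptic curves over a
  number field~$k$, and let $K$ be the splitting field of~$E[\phi]$. Let $S_0$ be the set
  of exceptional places of~$K$, which is empty if $\ell \ge 5$. With $\theta_\Fp$ as in
  Definition~\ref{DefD}, put
  \[ S_1 = \{\Fp \notin S_0 : \theta_\Fp < 0\} \qquad\text{and}\qquad
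     \Fm = \prod_{\Fp \notin S_0,\ \theta_\Fp > 0} \Fp^{\lceil\theta_\Fp\rceil} \,. \]
  For $\Fp \in S_0$, let $L_\Fp \subset H(F_\Fp)$ be the group described in
  Lemma~\ref{Easy}, Theorem~\ref{Thm3} or Theorem~\ref{Thm2}. Let
  \[ \alpha : K(S_0 \cup S_1,\ell)^{(1)} \To
       \bigl((\CO_K/\Fm)^\times \otimes \F_\ell\bigr) \times
       \prod_{\Fp \in S_0} H(F_\Fp)/L_\Fp \]
  be the canonical map, and let $\alpha'$ be the corresponding map for the dual isogeny.
  Then
  \[ \Sel^{(\phi')}(k,E') = \ker\alpha \qquad\text{and}\qquad
     \Sel^{(\phi)}(k,E) = \ker\alpha' \,. \]
\end{Theorem}

\begin{proof}
  We go through the conditions in~\eqref{SelEq}. At an infinite place outside~$S_0$, the
  group $H(K_\Fp)$ is trivial. At a prime outside~$S_0$, the local image
  is~$U^{\theta_\Fp}$ by Corollary~\ref{Regular}. So there is no condition at the primes
  in~$S_1$, and at the other primes the valuation must be divisible by~$\ell$. This is the
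  whole condition when $\theta_\Fp = 0$. What remains at the primes dividing~$\Fm$ is the
  vanishing of the image in
  \[ \prod_{\Fp \mid \Fm} U^0(K_\Fp)/U^{\theta_\Fp}(K_\Fp)
       = (\CO_K/\Fm)^\times \otimes \F_\ell \,. \]
  Finally, for $\Fp \in S_0$ the group $L(K_\Fp)$ is the preimage of $L(F_\Fp) = L_\Fp$,
  since $[F_\Fp : K_\Fp]$ is prime to~$\ell$. This proves the first equality. We have not
  imposed any condition that distinguishes $\phi$ from~$\phi'$, so the second one follows
  as well.
\end{proof}

For $k = \Q$ and $\ell \ge 5$, this includes the two cases excluded
in~\cite[Theorem~7.1]{MS}. When there are no exceptional places, a single splitting field
is enough for both Selmer groups. Under the hypotheses of~\cite{GW}, a statement of this
kind is proved there.

\begin{Corollary} \label{Ray}
  Assume that $S_0 = \emptyset$. Let $C$ be the quotient of the ray class group of~$K$
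  modulo~$\Fm$ by the $\ell$th powers and the classes of the primes in~$S_1$. Then
  $\Sel^{(\phi)}(k,E) \cong \Hom(C^{(1)},\F_\ell)$, and
  \begin{multline*}
    r + \dim\Sha(k,E)[\phi] + \dim\Sha(k,E')[\phi'] \\
      = \dim\ker\alpha + \dim C^{(1)} - \dim E(k)[\phi] - \dim E'(k)[\phi'] \,.
  \end{multline*}
  The right hand side is an upper bound for $r + \dim\Sha(k,E)[\ell]$.
\end{Corollary}

\begin{proof}
  By class field theory, $H^1(k,E[\phi])$ is the group of continuous $G$-equivariant
  homomorphisms from the idele class group of~$K$ to~$E[\phi]$. By local duality, the
  Selmer group consists of those that vanish on $L(K_\Fp) = U^{\theta_\Fp}$ for all
  primes~$\Fp$. These are the ones that factor through~$C$. The formula now follows from
  the descent sequences for $\phi$ and~$\phi'$ and the relation
  \[ r = \dim\frac{E'(k)}{\phi(E(k))} + \dim\frac{E(k)}{\phi'(E'(k))}
          - \dim E(k)[\phi] - \dim E'(k)[\phi'] \,, \]
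  which comes from $\phi' \circ \phi = \ell$. For the last claim, note that $\phi$ maps
  $\Sha(k,E)[\ell]$ to $\Sha(k,E')[\phi']$ with kernel $\Sha(k,E)[\phi]$.
\end{proof}

\begin{Example}
  Let $\ell = 5$ and $E : y^2 + (1-t)xy - ty = x^3 - tx^2$ with $P = (0,0)$, so that
  $K = k$. We have $\Delta = t^5(t^2-11t-1)$, and the equation for~$E'$ with $\gamma = 1$
  has $\Delta' = t(t^2-11t-1)^5$; see~\cite{Fisher}. So over any number field,
  \[ \theta_\Fp = \tfrac{5}{12}\,v_\Fp(t - 11 - t^{-1}) \,. \]
  Take $t = -2$ and $k = \Q(\sqrt5)$. Then $t - 11 - t^{-1} = -25/2$, so $S_1 = \{(2)\}$
  and $\Fm = (\sqrt5)^2$. The local image at~$\sqrt5$ is a line in the two-dimensional
  space of unit classes, a possibility not covered by \cite{MS} or~\cite{GW}. The group
  $k(S_1,5)$ is generated by $2$ and $(1+\sqrt5)/2$. The target of~$\alpha$ has order~$5$;
  the first generator has trivial image and the second does not. Hence
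  $\Sel^{(\phi')}(k,E') = \langle 2 \rangle$ and $C = 0$. Corollary~\ref{Ray} gives
  $r = 0$ and $\Sha(k,E)[5] = 0$.
\end{Example}

\begin{Example} \label{ExWild}
  The factors at exceptional places cannot be absorbed into the modulus. Let $\ell = 3$
  and $E : y^2 + \pi y = x^3$ over a $3$-adic field containing~$\mu_3$. We can take
  $\tau = \sigma = 0$, so $m = 1$, $n_1 = -\infty$ and $n_2 = \infty$. By
  Theorem~\ref{Thm3}, $\gr^n L = \gr^n H$ for $n = 0$ and for $n \equiv 1 \bmod 3$, and
  $\gr^n L = 0$ otherwise.

  Similarly, let $\ell = 2$ and $E : y^2 = x^3 + \pi x$ over a $2$-adic field. The triple
  $(0,0,0)$ is reduced, and $h = 1$. By Theorem~\ref{Thm2}, $\gr^n L = \gr^n H$ for $n = 0$
  and for $n \equiv 1 \bmod 4$, and $\gr^n L = 0$ otherwise. In both examples, $L$ contains
  no nontrivial step of the filtration and lies in no proper one.
\end{Example}


\section{Application to abelian varieties} \label{AV}

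Let $\phi : A \to B$ be an isogeny of prime degree~$\ell$ between abelian varieties of
dimension~$g$ over~$k$, with dual $\phi' : B^\vee \to A^\vee$. Let $K$ be the splitting field
of~$A[\phi]$. The kernels are Cartier dual, so \eqref{SelEq} and the duality statements of
Section~\ref{gen} remain valid, with $L(F)$ the image of~$A^\vee(F)$ and $L'(F)$ the image
of~$B(F)$.

Assume that $\ell > 2g+1$, and let $\Fp$ be a prime of~$K$. Choose an odd prime~$q$ that is
not divisible by~$\Fp$ and is a primitive root modulo~$\ell$. Then $\ell$ does not divide
$\#\GL_{2g}(\F_q)$. The variety $A$ is semistable over $K_\Fp(\mu_\ell,A[q])$
by \cite[IX, 4.7]{SGA7}. The toric part of its reduction splits over a further extension
whose Galois group is a finite subgroup of~$\GL_g(\Z)$, and such a group embeds
in~$\GL_g(\F_q)$. We obtain an extension $M \supset K_\Fp(\mu_\ell)$ of degree prime to~$\ell$
over which $A$ and~$B$ have split semistable reduction.

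Over~$M$ there is a functorial uniformization $A = \tilde{A}/Y_A$; see~\cite{BL}. Here
$\tilde{A}$ is an extension of an abelian variety~$A_0$ with good reduction by a split
torus~$T_A$, and $Y_A$ is a lattice with trivial Galois action, so that
$A(M) = \tilde{A}(M)/Y_A$. The isogeny induces an injection $Y_A \to Y_B$ and isogenies
$T_A \to T_B$ and $A_0 \to B_0$. The product of the index and the two degrees is~$\ell$, so
exactly one of these maps is not an isomorphism. We put
\[ \theta_\Fp =
   \begin{cases}
     -1 & \text{if it is $Y_A \to Y_B$,} \\
     \frac{\ell}{\ell-1}\,v_\Fp(\ell) + 1 & \text{if it is $T_A \to T_B$,} \\
     \frac{\ell}{\ell-1}\,v_\Fp(\gamma) & \text{if it is $A_0 \to B_0$,}
   \end{cases}
\]
where $\gamma \in M$ is the determinant of the map induced by $A_0 \to B_0$ on the invariant
differentials of the abelian schemes, and $v_\Fp$ is extended to~$M$. This number does not
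depend on~$M$, and it is zero for almost all~$\Fp$.

\begin{Theorem} \label{ThmAV}
  Let $\ell > 2g+1$, and define $S_1$, $\Fm$, $\alpha$ and~$C$ as in Theorem~\ref{thm} and
  Corollary~\ref{Ray}, using these numbers~$\theta_\Fp$ and $S_0 = \emptyset$. Then
  \[ \Sel^{(\phi')}(k,B^\vee) = \ker\alpha \qquad\text{and}\qquad
     \Sel^{(\phi)}(k,A) \cong \Hom(C^{(1)},\F_\ell) \,. \]
\end{Theorem}

\begin{proof}
  Let $d$ be the ramification index of~$M/K_\Fp$. By the proofs of Lemma~\ref{Descend},
  Theorem~\ref{thm} and Corollary~\ref{Ray}, it suffices to show that
  $L(M) = U^{d\theta_\Fp}(M)$.

  In the first case $\tilde{A} \to \tilde{B}$ is an isomorphism, so $A(M) \to B(M)$ is
  surjective. Thus $L'(M) = 0$ and $L(M) = H(M)$. In the second case $A[\phi]$ is the kernel
  of $T_A \to T_B$, and $T_B(M)$ maps onto $H^1(M,A[\phi])$ by Hilbert's Theorem~90. Thus
  $L'(M) = H(M)$ and $L(M) = 0$.

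  In the third case, the kernels of the isogenies on $A$, $\tilde{A}$ and~$A_0$ are
  identified with each other. The maps from $\tilde{B}(M)$ to $B(M)$ and to~$B_0(M)$ are
  surjective and compatible with the connecting homomorphisms. So $L'(M)$, and by duality
  also $L(M)$, is the same as for $A_0 \to B_0$. The proof of Lemma~\ref{LemGood} applies to
  this isogeny, since the cotangent module of its kernel has length $d\,v_\Fp(\gamma)$.
\end{proof}

\begin{Remark}
  The local statement behind Theorem~\ref{ThmAV} fails for every prime $\ell = 2g+1$. Let
  $F$ contain a primitive $\ell$th root of unity~$\zeta$, let $A$ be the Jacobian of
  $y^2 + \pi y = x^\ell$, and let $\phi = 1-\zeta$. The dual isogeny differs from~$\phi$ by an
  automorphism, so $\#L = \#L'$ and $L \neq H$. The connecting homomorphism is given by the
  function~$y$ (see~\cite{SchDesc}), and the point $(0,-\pi)$ shows that $L$ is not contained
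  in~$U^0$. So $L$ is not of the form~$U^\theta$.
\end{Remark}


\end{document}
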